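\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cond}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\e}{{\rm e}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\bB}{\boldsymbol{B}}
\newcommand{\indic}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\vep}{\varepsilon}
\newcommand{\remend}{\hfill$\blacktriangleleft$}

\begin{document}

\title[A short proof for annealed Potts models]{A short proof of the first-order phase transition for annealed Potts models on rank-1 random graphs}
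\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giardin\`a, Giberti, van der Hofstad, Janssen and Maitra computed the pressure of the annealed ferromagnetic Potts model on rank-1 inhomogeneous random graphs, reduced it to a one-dimensional variational problem, and determined the order of the phase transition. We give a short and elementary proof of these results.

The pressure is found by completing a square. The reduction to one dimension follows from an inequality between power sums, which holds for each value of the vertex weight separately. The optimizer then jumps because it is monotone in the temperature and has to cross an interval that contains no local maximum. The same argument gives a jump in small positive fields for all weights with a finite third moment, and shows that there can be more than one jump.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
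\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
On the complete graph, the ferromagnetic Potts model with $q\geq 3$ colors orders discontinuously. At low temperature one color dominates, and the others occur in equal proportions. See \cite{EW} for zero external field and \cite{BCC} for non-zero fields. For networks with power-law degrees, Igl\'oi and Turban \cite{IT} predicted that sufficiently heavy tails make the transition continuous.

Annealed models on rank-1 random graphs are a setting in which such predictions can be proved. For general spins, Dommers, K\"ulske and Schriever \cite{DKS} used large deviations to write the annealed pressure as a variational problem over measures. The Potts case was solved by Giardin\`a, Giberti, van der Hofstad, Janssen and Maitra \cite{GGHJM}. They proved that at most one color dominates, and that the transition is first order when $q\geq3$ and the weights have a finite third moment. Under a \emph{zero-crossing condition}, they showed that the order parameter jumps exactly once. Janssen \cite{J} builds on these results to estimate the critical temperature for Pareto weights. We know of no proof of them other than the one in \cite{GGHJM}.
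\medskip

\paragraph{\bf Main results of this paper.}
We reprove the solution of the model in \cite{GGHJM}, from the finite graph to the jump of the order parameter, under the same or weaker assumptions. The proof occupies Sections \ref{sec-pressure}--\ref{sec-transition}. It uses calculus and the usual convergence theorems for expectations, and no result of \cite{GGHJM}. In Section \ref{sec-crossing} we verify the zero-crossing condition for the densities treated there. Section \ref{sec-disc} compares the two proofs and credits the ideas that we use.

\subsection{The annealed Potts model}
Give the vertices $i\in[n]=\{1,\ldots,n\}$ weights $w_i>0$, and put $\ell_n=\sum_i w_i$. The edge indicators $(I_{ij})_{i<j}$ are independent Bernoulli variables with means
\[
p_{ij}=\frac{w_iw_j}{\ell_n+w_iw_j}.
\]
We write $W_n$ for the weight of a uniformly chosen vertex, and assume the following throughout:

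\begin{cond}[Weight regularity]\label{cond-weights}
The variables $W_n$ converge in distribution to some $W$, and $\E[W_n]\to m:=\E[W]\in(0,\infty)$.
\end{cond}

This implies that $(W_n)_{n\geq1}$ is uniformly integrable. It is weaker than \cite[Condition 1.1]{GGHJM}, which asks for a uniform power-law bound on the tails.

For $\beta>0$, $\bB\in\R^q$ and $\sigma\in[q]^n$, let
\[
H_n(\sigma)=\beta\sum_{i<j}I_{ij}\indic{\sigma_i=\sigma_j}+\sum_i B_{\sigma_i},
\qquad
Z_n=\sum_{\sigma}\e^{H_n(\sigma)}.
\]
The \emph{annealed measure} is $\mu_n(\sigma)=\E[\e^{H_n(\sigma)}]/\E[Z_n]$, and the \emph{annealed pressure} is $\varphi_n(\beta,\bB)=\frac1n\log\E[Z_n]$. We often use the parameter
\[
\gamma=\e^\beta-1
\]
in place of $\beta$, with matching subscripts, so that $\gamma_c=\e^{\beta_c}-1$. It is called $\beta'$ in \cite{GGHJM}.

\subsection{Main results}
We first state the formula for the pressure and describe its optimizers. We then turn to the phase transition, and end with examples.
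\medskip

\paragraph{\bf The pressure.}
Let $|\cdot|$ be the Euclidean norm, let $\Delta$ be the set of probability vectors in $\R^q$, and define
\begin{equation}\label{G-def}
G(x)=\E\Big[\log\sum_{k=1}^q\e^{\gamma Wx_k+B_k}\Big]-\frac{\gamma m}{2}|x|^2,\qquad x\in\R^q.
\end{equation}
The variable in \cite{GGHJM} is $y=mx$.

\begin{theorem}[Annealed pressure {\cite[Theorem 1.3]{GGHJM}}]\label{thm-pressure}
For all $q\geq1$, $\beta>0$ and $\bB\in\R^q$,
\[
\varphi(\beta,\bB):=\lim_{n\to\infty}\varphi_n(\beta,\bB)=\max_{x\in\R^q}G(x),
\]
and every maximizer lies in $\Delta$.
\end{theorem}

\paragraph{\bf The optimizers.}
In all remaining results, $q\geq2$ and $\bB=(B,0,\ldots,0)$ with $B\geq0$. Let $e_1,\ldots,e_q$ be the standard basis of $\R^q$, and put
\[
x(s)=\frac{1-s}{q}(1,\ldots,1)+se_1.
\]
Since $|x(s)|^2=(1+(q-1)s^2)/q$, the value of $G$ at $x(s)$ is
\begin{equation}\label{p-def}
p_{\beta,B}(s)=\E\big[\log(\e^{\gamma sW+B}+q-1)\big]-\frac{\gamma m}{2q}\big[(q-1)s^2+2s-1\big].
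\end{equation}
For $t\geq0$, define
\begin{equation}\label{F-def}
\F_B(t)=\frac1m\E[Wh_B(tW)],
\qquad\text{where}\qquad
h_B(z)=\frac{\e^{z+B}-1}{\e^{z+B}+q-1}.
\end{equation}
This function is continuous and strictly increasing, with values in $[0,1)$.

\begin{theorem}[Form of the optimizers {\cite[Theorem 1.5]{GGHJM}}]\label{thm-form}
Every maximizer of $G$ equals $x(s)$ for some $s\in[0,1]$, up to a permutation of the coordinates when $B=0$. Hence
\[
\varphi(\beta,B)=\max_{s\in[0,1]}p_{\beta,B}(s).
\]
Every maximizing $s$ solves the \emph{stationarity equation}
\begin{equation}\label{stat}
\F_B(\gamma s)=s.
\end{equation}
\end{theorem}

\paragraph{\bf The phase transition for general weights.}
For each $\beta$, let $s^\star(\beta,B)$ be any maximizer of $p_{\beta,B}$. We say that there is a \emph{first-order phase transition} at $\beta_c$ if $\beta\mapsto s^\star(\beta,B)$ jumps at $\beta_c$. By Lemma \ref{lem-monotone} below, this does not depend on which maximizers are chosen.

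\begin{theorem}[General weights {\cite[Theorems 1.6 and 1.24]{GGHJM}}]\label{thm-general}\leavevmode
\begin{itemize}
\item[(a)] The map $\beta\mapsto s^\star(\beta,B)$ is non-decreasing, and strictly increasing where it is positive.
\item[(b)] If $\E[W^2]=\infty$, then $s^\star(\beta,0)>0$ for all $\beta>0$.
\item[(c)] Let $q\geq3$ and $\E[W^3]<\infty$. For $B=0$ there is a first-order phase transition at some $\beta_c\in(0,\infty)$, with $s^\star(\beta,0)=0$ for $\beta<\beta_c$ and $s^\star(\beta,0)>0$ for $\beta>\beta_c$. There is also a first-order phase transition for every sufficiently small $B>0$.
\end{itemize}
\end{theorem}

The last assertion is stated as an expectation in \cite[Remark 1.25]{GGHJM}, and an argument for it is outlined in \cite[Section 8.4]{GGHJM}.
\medskip

\paragraph{\bf The phase transition under the zero-crossing condition.}
The full picture needs the following assumption from \cite{GGHJM}:

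\begin{cond}[Zero-crossing]\label{cond-cross}
There is a $t_*>0$ such that
\begin{itemize}
\item[(a)] $\F_B''>0$ on $(0,t_*)$ and $\F_B''<0$ on $(t_*,\infty)$;
\item[(b)] $t_*\F_B'(t_*)>\F_B(t_*)$.
\end{itemize}
\end{cond}

When $B=0$, part (b) follows from part (a), by strict convexity on $[0,t_*]$ and $\F_0(0)=0$.

\begin{theorem}[Nature of the phase transition {\cite[Theorems 1.9, 1.11, 1.12 and 1.14]{GGHJM}}]\label{thm-nature}
Let $q\geq3$, $\E[W^2]<\infty$ and $0\leq B<\log(q-1)$, and assume Condition \ref{cond-cross}. Then there are $0<\beta_0<\beta_c<\beta_1<\infty$, depending on $B$, with the following properties.
\begin{itemize}
\item[(a)] Equation \eqref{stat} has exactly one solution $s_1$ for $\beta<\beta_0$, exactly three solutions $s_1<s_2<s_3$ for $\beta\in(\beta_0,\beta_1)$, and exactly one positive solution $s_3$ for $\beta>\beta_1$. If $B=0$, then $s_1=0$ is a solution for all $\beta$. If $B>0$, then all solutions are positive.
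\item[(b)] The set of maximizers of $p_{\beta,B}$ is $\{s_1\}$ for $\beta<\beta_c$, is $\{s_1,s_3\}$ for $\beta=\beta_c$, and is $\{s_3\}$ for $\beta>\beta_c$. There is a first-order phase transition at $\beta_c$ and nowhere else. Moreover, $\beta_c$ is the only $\beta$ for which $p_{\beta,B}(s_1)=p_{\beta,B}(s_3)$.
\item[(c)] If $B=0$, then
\[
\K(t)=\frac1m\E\Big[\log\frac{\e^{tW}+q-1}{q}\Big]-\frac{q-1}{2q}\,t\F_0(t)-\frac tq
\]
has a unique positive zero $t_c$. We have $\beta_c=\log(1+t_c/\F_0(t_c))$, and $s_3=\F_0(t_c)$ at $\beta=\beta_c$.
\item[(d)] If $B>0$ and $\beta\neq\beta_c$, then the proportion $X_1$ of vertices with color $1$ satisfies
\[
\lim_{n\to\infty}\E_{\mu_n}[X_1]=\frac{\partial\varphi}{\partial B}(\beta,B)
=\E\Big[\frac{\e^{\gamma s^\star W+B}}{\e^{\gamma s^\star W+B}+q-1}\Big],
\qquad s^\star=s^\star(\beta,B).
\]
\end{itemize}
\end{theorem}

\paragraph{\bf Weights that satisfy the zero-crossing condition.}
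The next result applies whenever $\log W$ has a log-concave density.

\begin{theorem}[Log-concave weights]\label{thm-logconcave}
Let $q\geq3$ and $0\leq B<\log(q-1)$. Suppose that $W$ has a density $f$ that is positive on an interval $(b,c)$, with $0\leq b<c\leq\infty$, and zero elsewhere. If $v\mapsto\log f(\e^v)$ is concave on $(\log b,\log c)$ and $\E[W^3]<\infty$, then Condition \ref{cond-cross}(a) holds.
\end{theorem}

\begin{remark}[Examples]
Theorem \ref{thm-logconcave} contains all four cases of \cite[Theorem 1.16]{GGHJM}. There $f(w)=Cw^p\e^{-\psi(w)}$ with $w\psi'(w)$ non-decreasing, so the derivative $p-\e^v\psi'(\e^v)$ of $\log f(\e^v)$ is non-increasing. It is also assumed that $c<\infty$ or that this derivative tends to $-\infty$, and either way all moments are finite. Uniform, gamma, Weibull and log-normal weights all satisfy our hypotheses.\remend
\end{remark}

\begin{theorem}[Pareto weights {\cite[Theorems 1.21 and 1.23]{GGHJM}}]\label{thm-pareto}
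Let $q\geq3$, and let $W$ have density $(\tau-1)w^{-\tau}$ on $(1,\infty)$, where $\tau>3$.
\begin{itemize}
\item[(a)] If $\tau\geq4$, then Condition \ref{cond-cross}(a) holds for $0\leq B<\log(q-1)$, and Theorem \ref{thm-nature} applies for all sufficiently small $B\geq0$.
\item[(b)] Let $B=0$. The equation
\[
\int_0^\infty z^{3-\tau}\,\frac{(q-1)\e^z-\e^{2z}}{(\e^z+q-1)^3}\,dz=0
\]
has a unique solution $\tau(q)\in(3,4)$. For $\tau>\tau(q)$, Condition \ref{cond-cross} holds and the transition is first order. For $\tau\leq\tau(q)$, we have $\F_0''<0$ on $(0,\infty)$ and the transition is second order: $s^\star(\beta,0)$ is unique and continuous in $\beta$, and is positive exactly when $\beta>\log(1+qm/\E[W^2])$.
\item[(c)] As $q\to\infty$, $\tau(q)=3+(1+o(1))(\log q)/q$.
\end{itemize}
\end{theorem}

\subsection{Discussion}\label{sec-disc}
We describe what each step replaces and where its idea comes from.
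\medskip

\paragraph{\bf The pressure.}
As in \cite{GGHJM}, we first average over the edges to get a mean-field model. The proof there continues with a Gaussian transform, the G\"artner--Ellis theorem, a tail estimate and Varadhan's lemma. We instead replace the quadratic energy by finitely many of its tangent planes, so that only pointwise convergence is needed. This is the classical approximating Hamiltonian idea \cite{Bog}. Finite nets are also a standard tool for mean-field bounds; see \cite{BM}.
\medskip

\paragraph{\bf The optimizers.}
In \cite[Section 3]{GGHJM}, the $q$ stationarity equations are analysed through a convex auxiliary function. A case distinction and an exchange of coordinates handle $B>0$. A separate argument, with a second-derivative test and subsequential limits, handles $B=0$. We replace all of this by Lemma \ref{lem-power}, which compares $x$ with the vector $x(s)$ of the same norm \emph{before} averaging over $W$.

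Extremal properties of such vectors are well known; see \cite{Cir}, and \cite{HT} for the entropy. The termwise bound on the exponential series is familiar from Bennett's inequality \cite{Ben}. Our observation is that one comparison vector works for all weights and all $B\geq0$ at once.
\medskip

\paragraph{\bf The jump.}
Two different arguments give the jump in \cite{GGHJM}. Under Condition \ref{cond-cross}, a graphical analysis is followed by an equal-area construction and implicit differentiation. For general weights, the stationary points are followed through their bifurcations, using analyticity and singularity theory. Here both results come from Lemma \ref{lem-jump}, which looks only at global maximizers. Their monotonicity is a standard argument in monotone comparative statics \cite{Top}. The variable $t=\gamma s$ and the function $t\F_B'-\F_B$ are taken from \cite{GGHJM}, as is the use of convexity in $B$ for the order parameter.
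\medskip

\paragraph{\bf The examples.}
Theorem \ref{thm-logconcave} is an instance of the variation-diminishing principle \cite{Kar}, which we prove directly. The proof is an integrated form of the sign comparison in \cite[Section 7.2]{GGHJM}, and it treats all supports together. For Theorem \ref{thm-pareto}(a)--(b) we essentially follow \cite[Section 7.3]{GGHJM}. For part (c), dominated convergence replaces the explicit estimates of \cite[Appendix B]{GGHJM}, which also give an error term. We do not revisit the sufficient condition for weights of small support \cite[Theorem 1.19]{GGHJM} or the numerical computation of $t_c$.
\medskip

\paragraph{\bf The jump need not be unique.}
It is asked in \cite[Section 1.4]{GGHJM} whether the jump is still unique without Condition \ref{cond-cross}. Lemma \ref{lem-jump} gives a negative answer for every $q\geq3$; see Proposition \ref{prop-two}.
\medskip

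\paragraph{\bf Organisation of this paper.}
Sections \ref{sec-pressure} and \ref{sec-form} contain the proofs of Theorems \ref{thm-pressure} and \ref{thm-form}. Theorems \ref{thm-general} and \ref{thm-nature} are proved in Section \ref{sec-transition}, and the examples are treated in Section \ref{sec-crossing}. Appendix \ref{app-two} gives weights with two jumps, and Appendix \ref{app-tau} gives the asymptotics of $\tau(q)$.

\section{Existence of the pressure: Proof of Theorem \ref{thm-pressure}}\label{sec-pressure}

\subsection{Averaging over the graph}
Put $r_{ij}=w_iw_j/\ell_n$, so that $p_{ij}=r_{ij}/(1+r_{ij})$ and $\sum_jr_{ij}=w_i$. The weighted color proportions $Y_k(\sigma)=\ell_n^{-1}\sum_iw_i\indic{\sigma_i=k}$ form a vector $Y\in\Delta$, and
\[
\sum_{i,j}r_{ij}\indic{\sigma_i=\sigma_j}=\ell_n|Y|^2.
\]
By independence of the edges,
\[
\log\E[\e^{H_n(\sigma)}]=\sum_{i<j}\indic{\sigma_i=\sigma_j}\log(1+\gamma p_{ij})+\sum_iB_{\sigma_i}.
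\]
From $0\leq r_{ij}-p_{ij}\leq r_{ij}^2$ and $0\leq z-\log(1+z)\leq z^2$ for $z\geq0$, we get
\[
0\leq\gamma r_{ij}-\log(1+\gamma p_{ij})\leq(\gamma+\gamma^2)\min\{r_{ij},r_{ij}^2\}.
\]
Fix $K>0$, and let $T_n=\sum_iw_i\indic{w_i>K}$. Separating the terms that involve a weight larger than $K$ gives
\[
\sum_{i,j}\min\{r_{ij},r_{ij}^2\}\leq K^2+2T_n,
\qquad
\sum_ir_{ii}\leq K+T_n.
\]
By uniform integrability, $\sup_nT_n/n\to0$ as $K\to\infty$. Both sums are therefore $o(n)$, and
\begin{equation}\label{mean-field}
\E[Z_n]=\e^{o(n)}\widetilde Z_n,
\qquad\text{where}\qquad
\widetilde Z_n=\sum_\sigma\exp\Big(\frac{\gamma\ell_n}{2}|Y|^2+\sum_iB_{\sigma_i}\Big).
\end{equation}

\subsection{Completing the square}
For $x\in\R^q$, let $\widetilde Z_n(x)$ be the sum in \eqref{mean-field} with $|Y|^2$ replaced by
\begin{equation}\label{square}
2x\cdot Y-|x|^2=|Y|^2-|Y-x|^2.
\end{equation}
The exponent is now a sum over the vertices, so
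\[
\frac1n\log\widetilde Z_n(x)=\E\Big[\log\sum_{k=1}^q\e^{\gamma W_nx_k+B_k}\Big]-\frac{\gamma\E[W_n]}{2}|x|^2\longrightarrow G(x).
\]
The limit follows from Condition \ref{cond-weights}, since the integrand is continuous in $W_n$ and grows at most linearly.

Let $N\subset\Delta$ be a finite set such that every point of $\Delta$ is within distance $\vep$ of $N$. By \eqref{square}, for every $x\in\R^q$,
\[
\widetilde Z_n(x)\leq\widetilde Z_n\leq\e^{\gamma\ell_n\vep^2/2}\sum_{x'\in N}\widetilde Z_n(x').
\]
Consequently,
\[
\sup_{\R^q}G\leq\liminf_{n\to\infty}\varphi_n\leq\limsup_{n\to\infty}\varphi_n\leq\max_\Delta G+\frac{\gamma m\vep^2}{2}.
\]
Letting $\vep\searrow0$ proves the formula and shows that the supremum is attained. At a maximizer the gradient of $G$ vanishes, which means that
\[
x_k=\frac1m\E\bigg[W\frac{\e^{\gamma Wx_k+B_k}}{\sum_j\e^{\gamma Wx_j+B_j}}\bigg],\qquad k\in[q].
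\]
These numbers are non-negative and sum to $1$, so $x\in\Delta$.\qed

\section{Form of the optimizers: Proof of Theorem \ref{thm-form}}\label{sec-form}

The proof rests on the following inequality:

\begin{lemma}[One coordinate is best]\label{lem-power}
Let $u\in\R^q$ satisfy $\sum_ku_k=|u|=s$. For all $\lambda>0$ and $B\geq0$,
\[
\e^{\lambda u_1+B}+\sum_{k=2}^q\e^{\lambda u_k}\leq\e^{\lambda s+B}+q-1.
\]
If equality holds, then $u=se_k$ for some $k$, and $u=se_1$ when $B>0$.
\end{lemma}

\begin{proof}
Since $|u_k|\leq s$, we have $\sum_ku_k^j\leq s^{j-2}\sum_ku_k^2=s^j$ for $j\geq3$. For $j=1,2$ the sum equals $s^j$ by assumption. Expanding the exponentials gives
\[
\sum_{k=1}^q(\e^{\lambda u_k}-1)\leq\e^{\lambda s}-1.
\]
Adding $(\e^B-1)\e^{\lambda u_1}\leq(\e^B-1)\e^{\lambda s}$ proves the inequality.

Equality in the term $j=3$ reads $\sum_ku_k^2(s-u_k)=0$. It forces every $u_k$ to be $0$ or $s$, and hence $u=se_k$ for some $k$. When $B>0$, equality also requires $u_1=s$.
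\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-form}]
Let $x$ maximize $G$. Then $x\in\Delta$, so $1/q\leq|x|^2\leq1$, and there is an $s\in[0,1]$ with $|x(s)|=|x|$. The vectors $x$ and $x(s)$ have the same coordinate sum and the same norm. This remains true after we subtract $(1-s)/q$ from every coordinate of both. The subtraction turns $x(s)$ into $se_1$, so it turns $x$ into a vector $u$ with $\sum_ku_k=|u|=s$.

On $\{W>0\}$, apply Lemma \ref{lem-power} with $\lambda=\gamma W$ and multiply by $\e^{\gamma W(1-s)/q}$. This gives
\[
\sum_{k=1}^q\e^{\gamma Wx_k+B_k}\leq\sum_{k=1}^q\e^{\gamma Wx_k(s)+B_k},
\]
and on $\{W=0\}$ the two sides agree. The quadratic terms in \eqref{G-def} agree too, so $G(x)\leq G(x(s))$. Since $x$ is a maximizer and $\prob(W>0)>0$, equality holds in the lemma for some $\lambda>0$. Thus $x$ is a permutation of $x(s)$, and $x=x(s)$ if $B>0$.

Finally, $\e^{z+B}/(\e^{z+B}+q-1)=(1+(q-1)h_B(z))/q$. Differentiating \eqref{p-def} therefore yields
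\begin{equation}\label{p-prime}
p_{\beta,B}'(s)=\frac{q-1}{q}\,\gamma m\,[\F_B(\gamma s)-s],\qquad s\geq0.
\end{equation}
This is non-negative at $s=0$ and negative for $s\geq1$, so it vanishes at every maximizer in $[0,1]$.
\end{proof}

\section{The phase transition: Proof of Theorems \ref{thm-general} and \ref{thm-nature}}\label{sec-transition}

We first prove a criterion for a jump, and then apply it twice. We drop the subscript $B$ when it is clear.

\subsection{A criterion for a jump}
Put $t=\gamma s$. By \eqref{p-prime},
\begin{equation}\label{J-def}
p_{\beta,B}(t/\gamma)-p_{\beta,B}(0)=\frac{(q-1)m}{q}J_\gamma(t),
\qquad\text{where}\qquad
J_\gamma(t)=\int_0^t\F(v)\,dv-\frac{t^2}{2\gamma}.
\end{equation}
Let $M(\gamma)$ be the set of maximizers of $J_\gamma$ on $[0,\infty)$. By the end of Section \ref{sec-form}, it is a non-empty compact subset of $[0,\gamma)$, and its elements are \emph{stationary}, that is, $\F(t)=t/\gamma$. Choosing $s^\star$ amounts to choosing $t^\star(\gamma)\in M(\gamma)$, and then $s^\star=t^\star/\gamma=\F(t^\star)$.

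\begin{lemma}[Monotonicity]\label{lem-monotone}
Every choice $\gamma\mapsto t^\star(\gamma)\in M(\gamma)$ is non-decreasing and tends to $\infty$ as $\gamma\to\infty$. Its left and right limits at $\gamma$ are $\min M(\gamma)$ and $\max M(\gamma)$.
\end{lemma}

\begin{proof}
Let $\gamma<\tilde\gamma$, $t\in M(\gamma)$ and $\tilde t\in M(\tilde\gamma)$. Adding $J_\gamma(t)\geq J_\gamma(\tilde t)$ and $J_{\tilde\gamma}(\tilde t)\geq J_{\tilde\gamma}(t)$ gives
\[
(\tilde t^{\,2}-t^2)(1/\gamma-1/\tilde\gamma)\geq0,
\]
so $t\leq\tilde t$. Hence the left limit at $\gamma$ is at most $\min M(\gamma)$, and the right limit is at least $\max M(\gamma)$. Both limits lie in $M(\gamma)$, because $J_\gamma(t)$ is jointly continuous.

If $t^\star(\gamma)\leq T$, then $J_\gamma(T+1)\leq J_\gamma(t^\star(\gamma))$ implies $\int_T^{T+1}\F(v)\,dv\leq(T+1)^2/(2\gamma)$. For fixed $T$, this fails when $\gamma$ is large.
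\end{proof}

The functions $h'$ and $h''$ are bounded and decay exponentially. By dominated convergence, $\F$ is twice continuously differentiable on $(0,\infty)$, with
\begin{equation}\label{F-derivatives}
\F'(t)=\frac1m\E[W^2h'(tW)],\qquad\F''(t)=\frac1m\E[W^3h''(tW)].
\end{equation}
These derivatives extend continuously to $t=0$ when $\E[W^2]<\infty$ and $\E[W^3]<\infty$, respectively. For $t>0$, define
\[
R(t)=\F(t)/t,\qquad D(t)=t\F'(t)-\F(t).
\]
For fixed $t$, the value $D(t)=D_B(t)$ is continuous in $B$. Further,
\begin{equation}\label{identities}
J_\gamma'(t)=t\,[R(t)-1/\gamma],\qquad R'(t)=D(t)/t^2,\qquad D'(t)=t\F''(t).
\end{equation}

\begin{lemma}[Jump criterion]\label{lem-jump}
Suppose that $D>0$ on $(t_a,t_b)$, where $0\leq t_a<t_b<\infty$. Then no $M(\gamma)$ meets $(t_a,t_b)$, and there is a $\gamma_c\in(0,\infty)$ such that
\[
M(\gamma)\subseteq[0,t_a]\quad\text{for }\gamma<\gamma_c,
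\qquad
M(\gamma)\subseteq[t_b,\infty)\quad\text{for }\gamma>\gamma_c.
\]
The set $M(\gamma_c)$ meets both intervals, so there is a first-order phase transition at $\beta_c$.
\end{lemma}

\begin{proof}
At a stationary point $t\in(t_a,t_b)$, we have $J_\gamma''(t)=\F'(t)-1/\gamma=D(t)/t>0$. Such a point is not a maximizer.

Let $\gamma_c=\sup\{\gamma\colon\min M(\gamma)<t_b\}$. This is positive because $M(\gamma)\subset[0,\gamma)$, and finite by Lemma \ref{lem-monotone}. Monotonicity gives the two inclusions. Taking left and right limits at $\gamma_c$ gives $\min M(\gamma_c)\leq t_a$ and $\max M(\gamma_c)\geq t_b$.
\end{proof}

\subsection{General weights: Proof of Theorem \ref{thm-general}}
(a) By Lemma \ref{lem-monotone}, $s^\star=\F(t^\star)$ is non-decreasing. A positive value of $s^\star$ determines $t^\star$, and hence $\gamma=t^\star/s^\star$, so it is taken only once.
\smallskip

(b) We have $h_0(0)=0$ and $h_0'(0)=1/q$. Fatou's lemma gives
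\[
\liminf_{t\searrow0}R(t)\geq\frac{\E[W^2]}{qm}=\infty.
\]
Thus $J_\gamma'(t)>0$ for all small $t>0$, and $0\notin M(\gamma)$.
\smallskip

(c) Here $\F_0''$ is continuous at $0$, and $\F_0''(0)=(q-2)\E[W^3]/(q^2m)>0$. Since $D_0(0)=0$, it follows from \eqref{identities} that $D_0>0$ on some interval $(0,t_b)$. Lemma \ref{lem-jump} with $t_a=0$ proves the claim for $B=0$. For small $B>0$ we still have $D_B(t_b/2)>0$, so the lemma applies to an interval around $t_b/2$.\qed

\subsection{A single jump: Proof of Theorem \ref{thm-nature}}
(a) By \eqref{identities} and Condition \ref{cond-cross}, $D$ increases strictly from $D(0)=-\F(0)\leq0$ to $D(t_*)>0$, and then decreases strictly. It eventually becomes negative, because $0<R(t)<1/t$ prevents $R$ from being non-decreasing on $[t_*,\infty)$. Hence there are $0\leq t_a<t_*<t_b<\infty$ such that
\[
D>0\ \text{ on }(t_a,t_b),\qquad D<0\ \text{ on }(0,t_a)\cup(t_b,\infty).
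\]
So $R$ decreases strictly on $(0,t_a]$, increases strictly on $(t_a,t_b]$, and decreases strictly to $0$ on $[t_b,\infty)$. If $B>0$, then $t_a>0$ and $R(0+)=\infty$. If $B=0$, then $t_a=0$, and we set $R(0)=\F'(0)\in(0,\infty)$. In both cases, put
\[
\gamma_0=1/R(t_b)<\gamma_1=1/R(t_a).
\]

The stationary points are the positive solutions of $R(t)=1/\gamma$, together with $t=0$ when $B=0$. Each of $[0,t_a]$, $(t_a,t_b)$ and $[t_b,\infty)$ therefore contains at most one of them. Call these points $t_1$, $t_2$ and $t_3$, and let $s_i=t_i/\gamma$. The point $t_2$ exists exactly when $\gamma_0<\gamma<\gamma_1$, and $t_3$ exists exactly when $\gamma\geq\gamma_0$. For $B>0$, the point $t_1$ exists exactly when $\gamma\leq\gamma_1$, while for $B=0$ we always have $t_1=0$. This proves (a).
\smallskip

(b) By Lemma \ref{lem-jump}, $M(\gamma)=\{t_1\}$ for $\gamma<\gamma_c$, $M(\gamma_c)=\{t_1,t_3\}$, and $M(\gamma)=\{t_3\}$ for $\gamma>\gamma_c$. By Lemma \ref{lem-monotone}, the only jump is at $\gamma_c$. There, Rolle's theorem gives a stationary point between $t_1$ and $t_3$, so $\gamma_0<\gamma_c<\gamma_1$. Whenever $t_1$ and $t_3$ both exist, one of them is a maximizer. Hence $J_\gamma(t_1)=J_\gamma(t_3)$ holds exactly when both are, that is, when $\gamma=\gamma_c$.
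\smallskip

(c) For $B=0$, comparing \eqref{p-def} and \eqref{J-def} gives the identity (see also \cite{J})
\[
\K(t)=\frac{q-1}{q}\Big[\int_0^t\F(v)\,dv-\frac{t\F(t)}{2}\Big].
\]
Thus $\K(0)=0$ and $\K'=-\frac{q-1}{2q}D$. So $\K$ decreases strictly on $[0,t_b]$ and increases strictly afterwards, and it has at most one positive zero. The positive element $t_c$ of $M(\gamma_c)$ is such a zero, since $J_{\gamma_c}(t_c)=J_{\gamma_c}(0)=0$ and $\F(t_c)=t_c/\gamma_c$. The last equation also gives the formulas for $\beta_c$ and $s_3$.
\smallskip

(d) For $|\eta|<B$, let $s_\eta$ maximize $p_{\beta,B+\eta}$. Then
\[
p_{\beta,B+\eta}(s^\star)-p_{\beta,B}(s^\star)
\leq\varphi(\beta,B+\eta)-\varphi(\beta,B)
\leq p_{\beta,B+\eta}(s_\eta)-p_{\beta,B}(s_\eta).
\]
Since $s^\star$ is the unique maximizer at $\eta=0$, compactness gives $s_\eta\to s^\star$ as $\eta\to0$. The derivative $\partial_Bp_{\beta,B}(s)$ is jointly continuous in $(B,s)$. Hence $\partial_B\varphi$ exists and equals $(\partial_Bp_{\beta,B})(s^\star)$, which is the stated expectation. Finally, $\varphi_n$ is convex in $B$ with derivative $\E_{\mu_n}[X_1]$. Derivatives of pointwise convergent convex functions converge wherever the limit is differentiable, and this completes the proof.\qed

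\section{The zero-crossing condition: Proof of Theorems \ref{thm-logconcave} and \ref{thm-pareto}}\label{sec-crossing}

Let $z_0=\log(q-1)-B>0$. The function
\[
h''(z)=q\,\frac{\e^{z+B}(q-1-\e^{z+B})}{(\e^{z+B}+q-1)^3}
\]
is positive on $[0,z_0)$ and negative on $(z_0,\infty)$. When $W$ has density $f$, \eqref{F-derivatives} becomes
\begin{equation}\label{F-density}
mt^4\F''(t)=\int_0^\infty z^3h''(z)f(z/t)\,dz.
\end{equation}

\subsection{Log-concave weights: Proof of Theorem \ref{thm-logconcave}}
Since $\E[W^3]<\infty$, we have $\F''>0$ near $0$. Since $\F$ is bounded and strictly increasing, $\F''$ is negative somewhere. It therefore has a zero $t_*>0$, and it suffices to rule out that
\begin{equation}\label{upcrossing}
\F''(t)\leq0\leq\F''(\tilde t)\qquad\text{for some }0<t<\tilde t.
\end{equation}

Suppose that \eqref{upcrossing} holds. Its two inequalities force $ct>z_0$ and $b\tilde t<z_0$. On $(b\tilde t,ct)$, the ratio $f(z/\tilde t)/f(z/t)$ is positive and finite, and it is non-decreasing by the concavity assumption. Let $\rho$ be its value at $z_0$. To the left of this interval the numerator vanishes, and to the right the denominator does. Hence
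\[
z^3h''(z)\,\big[f(z/\tilde t)-\rho f(z/t)\big]\leq0\qquad\text{for all }z>0.
\]
By \eqref{F-density} and \eqref{upcrossing}, the integral of the left-hand side is non-negative. So the bracket vanishes almost everywhere. The densities of $\tilde tW$ and $tW$ are then proportional, and hence equal. This is impossible, because their means differ.\qed

\subsection{Pareto weights: Proof of Theorem \ref{thm-pareto}(a)--(b)}
By \eqref{F-density}, $\F''(t)$ has the sign of
\[
\Phi(t)=\int_t^\infty z^{3-\tau}h''(z)\,dz.
\]
This function decreases strictly on $(0,z_0]$ and is negative on $[z_0,\infty)$. Thus Condition \ref{cond-cross}(a) holds if $\Phi(0+)>0$, and otherwise $\F''<0$ on $(0,\infty)$.
\smallskip

(a) For $\tau\geq4$ we have $\Phi(0+)=\infty$, since $h''(0)>0$. As $D_B$ is maximal at $t_*$, Condition \ref{cond-cross}(b) says that $D_B$ is positive somewhere. This holds for $B=0$, and so for small $B$ by continuity.
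\smallskip

(b) For $\tau=3+\delta$ with $\delta\in[0,1)$, the sign of $\Phi(0+)$ is that of
\begin{equation}\label{L-def}
L(\delta)=\int_0^\infty(z/z_0)^{-\delta}h''(z)\,dz.
\end{equation}
The integrand is strictly increasing in $\delta$ for every $z\neq z_0$. So $L$ increases strictly and continuously from $L(0)=-h'(0)=-1/q$ to $L(1-)=\infty$. Its unique zero is $\tau(q)-3$. Together with (a), this shows that Theorem \ref{thm-nature} applies for all $\tau>\tau(q)$.

For $3<\tau\leq\tau(q)$ we have $\F''<0$, and hence $D<0$, on $(0,\infty)$. Then $R$ decreases strictly from $R(0+)=\E[W^2]/(qm)$ to $0$. By \eqref{identities}, the unique maximizer of $J_\gamma$ is $0$ when $\gamma\leq qm/\E[W^2]$, and is $R^{-1}(1/\gamma)>0$ otherwise. It depends continuously on $\gamma$.\qed

\appendix

\section{Weights with two jumps}\label{app-two}

Weights with two atoms are used in \cite[Appendix A]{GGHJM} to show that Condition \ref{cond-cross} can fail. We show that such weights can also produce a second jump.

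\begin{proposition}[Two first-order phase transitions]\label{prop-two}
Let $q\geq3$ and $B=0$. There is a $W$ taking two values for which $\beta\mapsto s^\star(\beta,0)$ jumps at least twice.
\end{proposition}

\begin{proof}
For small $\vep\in(0,1)$, let $W$ take the values $1$ and $q/\vep$, with probabilities proportional to $1-\vep$ and $\vep^2/q$. Then
\[
\F(t)=(1-\vep)h(t)+\vep h(qt/\vep).
\]
Since $h'\leq q/(4(q-1))\leq1/2$ and $h<1$, we have $\F(t)\leq t/2+\vep$. So every stationary point for $\gamma=1$ is at most $2\vep$. Also $\F'(0)>1$, so $0\notin M(1)$. Thus $M(1)\subseteq(0,2\vep]$, and the jump away from $0$ in Theorem \ref{thm-general}(c) occurs at some $\gamma<1$.

The function $h$ is strictly convex on $[0,z_0]$, where $z_0=\log(q-1)$. Hence $d=z_0h'(z_0)-h(z_0)>0$. Choose $\vep$ so small that $2\vep<z_0$ and $(1-\vep)d>\vep$. Then $D(z_0)\geq(1-\vep)d-\vep>0$. Lemma \ref{lem-jump}, applied to an interval around $z_0$, gives a jump at some $\gamma$ with $\max M(\gamma)>z_0>\max M(1)$. By monotonicity, this $\gamma$ exceeds $1$.
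\end{proof}

\section{Asymptotics of the smoothing exponent: Proof of Theorem \ref{thm-pareto}(c)}\label{app-tau}

Let $B=0$ and $\delta=\tau(q)-3\in(0,1)$. By \eqref{L-def},
\[
\frac1q=L(\delta)-L(0)=\int_0^\infty\big|(z/z_0)^{-\delta}-1\big|\,|h''(z)|\,dz.
\]
We have $h'(z_0+y)=\frac{q}{q-1}g(y)$, where $g(y)=\e^y/(1+\e^y)^2$ is the logistic density. Therefore
\begin{equation}\label{delta-eq}
\frac{(q-1)z_0}{q^2\delta}=\int_{-z_0}^\infty k(y)|g'(y)|\,dy,
\qquad\text{where}\qquad
k(y)=\frac{z_0}{\delta}\big|(1+y/z_0)^{-\delta}-1\big|.
\end{equation}
By the mean value theorem, $k(y)=|y|\xi^{-1-\delta}$ for some $\xi$ between $1$ and $1+y/z_0$. So $k(y)\to|y|$ as $q\to\infty$, and $k(y)\leq4|y|$ for $y\geq-z_0/2$. By dominated convergence, the integral over $y\geq-z_0/2$ tends to
\[
\int_\R|yg'(y)|\,dy=\int_\R g(y)\,dy=1.
\]
As the integrand in \eqref{delta-eq} is non-negative, this already gives $\delta=O(z_0/q)$, so $\delta\to0$. Since $|g'(y)|\leq\e^y$, the rest of the integral is at most
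\[
\e^{-z_0/2}\int_{-z_0}^0k(y)\,dy=\frac{z_0^2\,\e^{-z_0/2}}{1-\delta}\longrightarrow0.
\]
The left-hand side of \eqref{delta-eq} thus tends to $1$, and $\delta=(1+o(1))(\log q)/q$.\qed

\end{document}
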